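\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\Conv}{\mathscr C}
\newcommand{\Unif}{\mathscr U}
\newcommand{\nets}{\mathbf N}
\newcommand{\bl}{_{\bullet}}
\newcommand{\oo}{\infty}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\sn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\Re}{\operatorname{Re}}

\title{Convergence of Dynamics from Small Sets of Times:\\ a Sharp Evolution Theorem for Inductive Systems}
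\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
When a physical theory arises as a limit, its dynamics has to be constructed as a limit too. For soft inductive systems of Banach spaces, the evolution theorem of van Luijk, Stottmeister and Werner relates convergence of generators to convergence of the semigroups, at all times, to a strongly continuous limit. We determine exactly which sets of times suffice, over every directed set, and we drop the continuity assumption. For sequences, convergence at the times in a set $S$ forces convergence at all times, and of the resolvents, if and only if no initial part $S\cap(0,\delta)$ lies in a proper Polishable subgroup of $\RR$. For nets, the original theorem can fail, and our criterion characterizes the directed sets over which it holds. We also find the exact criterion for Hilbert spaces, which is different.
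\end{abstract}

\tableofcontents

\section{Introduction}

In thermodynamic, classical and scaling limits, the space on which the dynamics acts changes along the limit. Van Luijk, Stottmeister and Werner \cite{LSW} describe such situations by soft inductive systems of Banach spaces $E_n$, indexed by a directed set $N$. Their main result, the \emph{evolution theorem}, extends the Trotter--Kato theorems to this setting. For contraction semigroups $T_n(t)$ it asserts the equivalence of four conditions: (1)~the semigroups converge at all times to a strongly continuous limit, (2)~the resolvents converge to an operator with dense range, (3)~the generators satisfy a core condition, and (4)~the generators have a limit which is again a generator.

We ask how much of (1) is needed. At which times must convergence be known? Must the limit be assumed continuous? And which directed sets are allowed? The last question arises because the proof of (1)$\Rightarrow$(2) in \cite{LSW} applies dominated convergence to a net.

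One notion, which involves no operators, answers all three questions. A \emph{length function} is an even subadditive function $p:\RR\to[0,\oo)$ with $p(0)=0$. We call $B\subset\RR$ \emph{$N$-thick} if every net $(p_n)_{n\in N}$ of continuous length functions that tends to zero pointwise on $B$ tends to zero uniformly on $[0,1]$.

\begin{letterthm}[The sharp evolution theorem, cf.\ Theorem~\ref{thm:main}]
Let $N$ be a directed set and $S\subset(0,\oo)$ with $\inf S=0$. Suppose that $S\cap(0,\delta)$ is $N$-thick for all $\delta>0$. Then the following holds for uniformly bounded semigroups $T_n(t)$ on any soft inductive system over $N$.
\begin{itemize}
\item If the semigroups converge at the times in $S$, they converge at all times, uniformly on compact subsets of $(0,\oo)$, and the resolvents converge.
\item Each of (1)--(4) is equivalent to the condition (0): the semigroups converge at the times in $S$, and the ranges of these limit operators span a dense subspace.
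\end{itemize}
For every other pair $(N,S)$ there are contraction semigroups on a fixed commutative C*-algebra which converge on $S$ to a strongly continuous semigroup and violate (2)--(4).
\end{letterthm}

For sequences, thickness has a complete description. Recall that a subgroup of $\RR$ is \emph{Polishable} if it carries a Polish group topology finer than the usual one.

\begin{letterthm}[cf.\ Theorems~\ref{thm:directed} and \ref{thm:polish}]
A set $B\subset\RR$ is $\NN$-thick if and only if it lies in no proper Polishable subgroup. An $F_\sigma$ set is $\NN$-thick if and only if it generates $\RR$ as a group. Intervals are $N$-thick for $N=\NN^\NN$, but not for the directed set of finite subsets of $\RR$.
\end{letterthm}

Thus the original theorem can be strengthened considerably for sequences, while it is false over some directed sets. All applications in \cite{LSW} use directed sets with a cofinal sequence and are not affected by this failure.

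Theorem A does not follow by composing the convergent operators. There are admissible sets $S$ whose finite sums fill only a part of $[0,1]$ of Hausdorff dimension at most $\frac12$. What matters is the \emph{group} generated by $S$, although the dynamics cannot be reversed. The reason is that the modulus of continuity of an orbit after time $\delta$ is a length function, and that it is controlled on differences of times in $S\cap(0,\delta)$. Convergence of the orbit allows us to modify these length functions, using finite sets, until they tend to zero on $S\cap(0,\delta)$. Such a modification cannot remove a failure of equicontinuity.

Section~\ref{sec:setting} recalls the framework and isolates the part of the evolution theorem that holds over every directed set. Section~\ref{sec:thick} studies thick sets, and Section~\ref{sec:dynamics} proves the main theorem. Section~\ref{sec:hilbert} shows that in Hilbert spaces the role of thickness is taken by L\'evy's continuity theorem. Examples follow in Section~\ref{sec:examples}, and earlier work is discussed in Section~\ref{sec:literature}. Appendix~\ref{sec:unstable} treats semigroups without a uniform bound.

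\section{Convergent nets and equicontinuous orbits}\label{sec:setting}

A \textbf{soft inductive system} $(E,j)$ over a directed set $N$ consists of complex Banach spaces $E_n$ and linear contractions $j_{nm}:E_m\to E_n$, $n\ge m$, such that
\[
\lim_m\limsup_n\norm{(j_{nl}-j_{nm}j_{ml})x_l}=0\qquad(l\in N,\ x_l\in E_l).
\]
Let $\nets$ be the space of bounded nets $x\bl=(x_n)$, $x_n\in E_n$, with the seminorm $\sn{x\bl}=\limsup_n\norm{x_n}$, and let $\Conv_0$ be the kernel of this seminorm. The space of \textbf{$j$-convergent} nets is
\[
\Conv=\{x\bl\in\nets:\ \lim_m\sn{x\bl-j_{\bullet m}x_m}=0\},
\]
where $j_{nm}=0$ unless $n\ge m$. We use the following facts from \cite[Secs.~2--4]{LSW}. The space $\Conv$ is a seminorm-closed subspace of $\nets$ containing $\Conv_0$ and the nets $j_{\bullet m}x_m$. Hence the limit space $E_\oo=\Conv/\Conv_0$ is a closed subspace of the Banach space $\nets/\Conv_0$. If $x_\oo$ denotes the class of $x\bl$ and $j_{\oo m}x_m$ that of $j_{\bullet m}x_m$, then
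\begin{equation}\label{eq:embed}
\lim_n j_{\oo n}x_n=x_\oo\qquad(x\bl\in\Conv).
\end{equation}
A uniformly bounded net $T\bl$ of operators is \textbf{$jj$-convergent} if $T\bl\Conv\subset\Conv$. It then induces an operator $T_\oo$ on $E_\oo$. For a constant system ($E_n=X$, $j_{nm}=\mathrm{id}$) this is strong convergence.

A \textbf{stable net} is a net of $C_0$-semigroups $T_n(t)$ on $E_n$ with $\norm{T_n(t)}\le M$ for all $n$ and $t$. Bounds of the form $Me^{\omega t}$ reduce to this case on multiplying by $e^{-\omega t}$. Let $A_n$ be the generators, let $R_n(\lambda)=(\lambda-A_n)^{-1}$ for $\Re\lambda>0$, and put
\[
D(A\bl)=\{x\bl\in\Conv:\ x_n\in D(A_n),\ A\bl x\bl\in\Conv\}.
\]
For a fixed $\lambda$, the conditions of the evolution theorem are:
\begin{enumerate}[(1)]
\item $T\bl(t)$ is $jj$-convergent for all $t\ge0$, and $T_\oo$ is a $C_0$-semigroup.
\item $R\bl(\lambda)$ is $jj$-convergent, and $R_\oo(\lambda)$ has dense range.
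\item For some subspace $\mathcal D\subset D(A\bl)$, both $\mathcal D$ and $(\lambda-A\bl)\mathcal D$ are seminorm dense in $\Conv$.
\item The formula $A_\oo x_\oo=(A\bl x\bl)_\oo$, $x\bl\in D(A\bl)$, defines an operator, and this operator generates a $C_0$-semigroup.
\end{enumerate}

We will work with the space of nets whose orbits are asymptotically equicontinuous,
\[
\Unif=\Big\{x\bl\in\nets:\ \lim_{h\to0}\limsup_n\sup_{0\le t\le h}\norm{T_n(t)x_n-x_n}=0\Big\}.
\]
It is seminorm closed, invariant under $T\bl(t)$, and contains $\Conv_0$. It also contains $R\bl(\lambda)\nets$, because $\norm{T_n(t)y-y}\le Mt\norm{A_ny}$ for $y\in D(A_n)$. The operators $T\bl(t)$ induce a bounded $C_0$-semigroup $\hat T$ on $\Unif/\Conv_0$. For $x\bl\in\Unif$, the Riemann sums of the Laplace integral for $R\bl(\lambda)x\bl$ converge in seminorm, since $\norm{T_n(a+t)x_n-T_n(a)x_n}\le M\norm{T_n(t)x_n-x_n}$. Writing $[\,\cdot\,]$ for classes modulo $\Conv_0$, we get
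\begin{equation}\label{eq:laplace}
[R\bl(\lambda)x\bl]=\int_0^\oo e^{-\lambda t}\,\hat T(t)[x\bl]\,dt\qquad(x\bl\in\Unif).
\end{equation}

The next proposition is essentially known, see Section~\ref{sec:literature}. We prove it to make sure that no countability is used.

\begin{prop}\label{prop:basic}
For a stable net over any directed set, each of (2), (3), (4) is equivalent to
\begin{enumerate}
\item[(1$'$)] $T\bl(t)$ is $jj$-convergent for all $t\ge0$, and $\Conv\subset\Unif$.
\end{enumerate}
These conditions imply (1), and then $A_\oo$ generates $T_\oo$ and has the resolvents $R_\oo(\lambda)$.
\end{prop}

\begin{proof}
Assume (1$'$). Then $T_\oo$ is a restriction of $\hat T$, so (1) holds. Let $G$ be its generator. By \eqref{eq:laplace}, $R\bl(\lambda)$ is $jj$-convergent with limit $(\lambda-G)^{-1}$. It follows that $D(A\bl)=R\bl(\lambda)\Conv$. For $x\bl=R\bl(\lambda)y\bl$ with $y\bl\in\Conv$, the net $A\bl x\bl=\lambda x\bl-y\bl$ has the limit $Gx_\oo$. This proves (4) with $A_\oo=G$, and (3) for every $\lambda$.

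Condition (4) implies (3) for large real $\lambda$, with $\mathcal D=D(A\bl)$. Condition (3) implies (2) for the same $\lambda$, because $R\bl(\lambda)$ is seminorm bounded and maps $(\lambda-A\bl)\mathcal D$ onto $\mathcal D$.

Assume (2) for some $\lambda$. Then $R\bl(\lambda)\Conv\subset\Unif$ is dense in $\Conv$, so $\Conv\subset\Unif$. Let $x_\oo\in E_\oo$, and let $\varphi$ be a bounded functional on $\Unif/\Conv_0$ vanishing on $E_\oo$. By \eqref{eq:laplace}, the resolvent of $\hat T$ at $\lambda$, and hence each of its powers, leaves $E_\oo$ invariant. So the Laplace transform of $t\mapsto\varphi(\hat T(t)x_\oo)$ vanishes at $\lambda$ with all derivatives, and this function is zero. The Hahn--Banach theorem gives $\hat T(t)E_\oo\subset E_\oo$, which proves (1$'$).
\end{proof}

Degenerate limits are covered by the following notion.

\begin{defin}
A stable net \textbf{converges for positive times} if all $T\bl(t)$ and all $R\bl(\lambda)$ are $jj$-convergent, $T_\oo$ is strongly continuous on $(0,\oo)$ with Laplace transform $R_\oo$, and
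\begin{equation}\label{eq:uniform}
\lim_m\limsup_n\ \sup_{t\in I}\norm{T_n(t)x_n-j_{nm}T_m(t)x_m}=0
\end{equation}
for all $x\bl\in\Conv$ and all compact intervals $I\subset(0,\oo)$.
\end{defin}

\begin{lem}\label{lem:positive}
Let a stable net be $jj$-convergent at a dense set of times, and let $T\bl(\delta)\Conv\subset\Unif$ for all $\delta>0$. Then it converges for positive times. If $\Conv\subset\Unif$, then \eqref{eq:uniform} holds for all compact $I\subset[0,\oo)$.
\end{lem}

\begin{proof}
For $x\bl\in\Conv$, the map $t\mapsto T\bl(t)x\bl$ is seminorm continuous on $(0,\oo)$, so it takes its values in the closed subspace $\Conv$. Let $\delta=\min I$ and $w_n(h)=\sup_{0\le t\le h}\norm{T_n(\delta+t)x_n-T_n(\delta)x_n}$. The supremum in \eqref{eq:uniform} exceeds the maximum over a finite grid of mesh $h$ by at most $Mw_n(h)+Mw_m(h)$. This gives \eqref{eq:uniform}, also for $\delta=0$ if $x\bl\in\Unif$. Finally, $R\bl(\lambda)x\bl$ is within seminorm distance $M\delta\sn{x\bl}$ of $e^{-\lambda\delta}R\bl(\lambda)T\bl(\delta)x\bl$. By \eqref{eq:laplace}, the class of the latter net is $\int_\delta^\oo e^{-\lambda t}T_\oo(t)x_\oo\,dt\in E_\oo$. Now let $\delta\to0$.
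\end{proof}

\section{Thick sets of times}\label{sec:thick}

A length function satisfies $|p(s)-p(t)|\le p(s-t)$, so it is continuous as soon as it is continuous at $0$. If $p$ is a length function, so is $\min\{1,p\}$.

\begin{defin}
A set $B\subset\RR$ is \textbf{$N$-thick} if every net $(p_n)_{n\in N}$ of continuous length functions with $p_n(t)\to0$ for all $t\in B$ tends to zero uniformly on $[0,1]$. A set $S\subset(0,\oo)$ is \textbf{locally $N$-thick} if $S\cap(0,\delta)$ is $N$-thick for all $\delta>0$.
\end{defin}

By subadditivity, $[0,1]$ may be replaced by any interval $[0,h]$, and $B$ is thick if and only if the group it generates is thick. In that case the group is dense, since the distance from it is a continuous length function vanishing on $B$.

We call $N$ \textbf{$\sigma$-directed} if every countable subset has an upper bound. If $N$ is not $\sigma$-directed, we fix a set $\{c_1,c_2,\dots\}$ without upper bound and put
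\[
k(n)=\min\{i\ge1:\ c_i\not\le n\},\qquad\text{so that}\quad\lim_nk(n)=\oo.
\]

The length functions produced by a convergent dynamics do not tend to zero. They only have the following weaker property.

\begin{defin}\label{def:approx}
A net $(q_n)$ of length functions is \textbf{finitely approximable} on $B$ if there are finite sets $F_n\subset\RR$ with this property: for all $t\in B$ and $\eps>0$ there is an $s\in\RR$ which lies in $F_n$ for all large $n$ and satisfies $\limsup_nq_n(t-s)<\eps$.
\end{defin}

\begin{lem}\label{lem:key}
Suppose that $N$ is not $\sigma$-directed and that $B$ is $N$-thick. If a uniformly bounded net $(q_n)$ of continuous length functions is finitely approximable on $B$, then
\begin{equation}\label{eq:equi}
\lim_{h\to0}\limsup_n\sup_{|u|\le h}q_n(u)=0.
\end{equation}
\end{lem}

\begin{proof}
Fix $\eta>0$. The length functions $\bar q_n=\sup_{l\ge n}q_l$ are lower semicontinuous, so the sets $Z_n=\{\bar q_n\le\eta\}$ are closed. If some $Z_n$ has an interior point, then $\bar q_n\le2\eta$ on the neighbourhood $Z_n-Z_n$ of $0$. Hence it suffices to exclude that all $Z_n$ are nowhere dense. Suppose they are.

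Let $W_n$ be the finite set of sums of at most $\eta k(n)$ elements of $F_n\cup(-F_n)$, including the empty sum. Then $Z_n+W_n$ is closed and nowhere dense. Choose $u_n\in[0,1]$ at a distance $r_n>0$ from it, and define
\[
p_n(t)=\inf\Big\{\bar q_n(z)+\frac m{k(n)}+\frac{\eta|v|}{r_n}\Big\}.
\]
The infimum runs over all decompositions $t=z+s_1+\dots+s_m+v$ with $z,v\in\RR$, $m\ge0$ and $s_i\in F_n\cup(-F_n)$. This is a length function, and it is continuous because $p_n(t)\le\eta|t|/r_n$. A decomposition of cost less than $\eta$ has $z\in Z_n$, $\sum s_i\in W_n$ and $|v|<r_n$. Therefore $p_n(u_n)\ge\eta$ for all $n$.

On the other hand, let $t\in B$ and $\eps>0$, and choose $s$ as in Definition~\ref{def:approx}. For large $n$ we have $p_n(t)\le\bar q_n(t-s)+1/k(n)<\eps$. So $p_n\to0$ pointwise on $B$, contradicting thickness.
\end{proof}

We first examine how thickness depends on the directed set.

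\begin{thm}\label{thm:directed}
The real line, and hence every nondegenerate interval, is $N$-thick in each of the following cases:
\begin{enumerate}[(a)]
\item $N$ is $\sigma$-directed.
\item $N$ has a cofinal subset of cardinality $\kappa$, and $\RR$ is not a union of $\kappa$ closed Lebesgue null sets. This includes countable $\kappa$.
\item $N=\NN^\NN$ with the pointwise order.
\end{enumerate}
It is not $N$-thick if there are finite sets $F_n\subset\RR$ such that every real number lies in $F_n$ for all large $n$.
\end{thm}

\begin{proof}
Let $p_n\to0$ pointwise and let $\eps>0$. The closed sets $K_n=\{t: p_l(t)\le\eps\text{ for all }l\ge n\}$ increase and cover $\RR$. It suffices to find one of positive measure. Indeed, Steinhaus' theorem then gives $h>0$ such that $p_l\le2\eps$ on $[-h,h]$ for all large $l$. Together with convergence on a finite grid, this yields $\limsup_l\sup_{[0,1]}p_l\le2\eps$.

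In case (a), some $K_n$ contains all rationals. Case (b) is clear. In case (c) we use that outer measure is continuous along increasing sequences of sets. So we can choose $g(1),g(2),\dots$ successively such that the decreasing sets
\[
Y_k=[0,1]\cap\bigcup\{K_f:\ f(i)\le g(i)\text{ for }i\le k\}
\]
have outer measure greater than $\frac12$. The compact set $L=\bigcap_k\overline{Y_k}$ has measure at least $\frac12$. It lies in the $1/k$-neighbourhood of a finite subset of $Y_k$, and this finite set is contained in a single $K_{f_k}$ with $f_k(i)\le g(i)$ for $i\le k$. The pointwise supremum $f=\sup_kf_k$ is finite, and $K_f\supset L$.

For the last claim, note that $|F_n|\to\oo$. By recurrence in a finite-dimensional torus, there are numbers $a_n$ with
\begin{equation}\label{eq:dirichlet}
a_n\ge|F_n|,\qquad|e^{ia_nt}-1|\le(1+|F_n|)^{-1}\quad(t\in F_n).
\end{equation}
The length functions $|e^{ia_nt}-1|$ tend to zero pointwise but not uniformly on $[0,1]$.
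\end{proof}

Next we describe all thick sets for sequences. Abelian Polish groups admit complete invariant metrics. So a subgroup $H\subset\RR$ is Polishable if and only if it carries a length function $\rho(t)\ge|t|$ for which the metric $\rho(s-t)$ is complete and separable.

\begin{thm}\label{thm:polish}
Let $N$ have a cofinal sequence and no greatest element.
\begin{enumerate}[(a)]
\item A set $B\subset\RR$ is $N$-thick if and only if it lies in no proper Polishable subgroup of $\RR$.
\item An $F_\sigma$ set is $N$-thick if and only if it generates $\RR$ as a group.
\end{enumerate}
\end{thm}

\begin{proof}
Note that $N$ is not $\sigma$-directed.

(a): Suppose that $B$ is not thick. Passing to a suitable cofinal sequence, we obtain continuous length functions $p_i\le1$, $i\in\NN$, which tend to zero on $B$ but not uniformly on $[0,1]$. The group $H=\{t:p_i(t)\to0\}$ contains $B$, and $H\ne\RR$ by Theorem~\ref{thm:directed}(b). Put $\rho(t)=|t|+\sup_ip_i(t)$. A $\rho$-Cauchy sequence converges in $\RR$, and then also with respect to $\rho$, because $\rho$ is lower semicontinuous. Since $H$ is $\rho$-closed, it is complete. For $\eps>0$, the group $H$ is the union over $m$ of the sets $\{t\in H:p_i(t)\le\eps\text{ for }i>m\}$. In each of them, a countable subset that is dense in the usual topology is $3\eps$-dense for $\rho$. So $H$ is separable.

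Conversely, let $(H,\rho)$ be Polishable and thick. We show that $H=\RR$. The continuous length functions
\[
q_n(t)=\min\Big\{1,\ \inf_{z\in H}\big(\rho(z)+k(n)|t-z|\big)\Big\}
\]
satisfy $q_n\le\rho$ on $H$. They are finitely approximable on $H$: take for $F_n$ the first $k(n)$ terms of a $\rho$-dense sequence. By Lemma~\ref{lem:key}, for each $i\ge1$ there is $h_i\in(0,2^{-i})$ such that $q_n<2^{-i}$ on $[-h_i,h_i]$ for all large $n$. Since $k(n)\to\oo$, the interval $[-h_i,h_i]$ lies in the usual closure of $\{z\in H:\rho(z)<2^{-i}\}$. Given $|t|\le h_1$, we can therefore choose $z_i\in H$ successively with $\rho(z_i)<2^{-i}$ and $|t-z_1-\dots-z_i|\le h_{i+1}$. The series $\sum z_i$ converges in $H$, and its sum is $t$. Thus $H$ contains an interval.

(b): A generating set is thick by (a). Conversely, let $B$ be the union of increasing compact sets $K_i$, and let $u\in[0,1]$ lie outside the group generated by $B$. Let $r_i>0$ be the distance of $u$ from the compact set of sums of at most $i$ elements of $K_i\cup(-K_i)$. Define
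\[
p_i(t)=\inf\big\{m/i+|v|/r_i:\ t=s_1+\dots+s_m+v,\ m\ge0,\ s_l\in K_i\cup(-K_i)\big\}.
\]
These are continuous length functions with $p_i\le1/i$ on $K_i$ and $p_i(u)\ge1$. The net $(p_{k(n)})$ shows that $B$ is not thick.
\end{proof}

Polishable subgroups are Borel sets, so the proper ones are null and meagre by the theorems of Steinhaus and Pettis. Hence every set that is not null, or not meagre, is $\NN$-thick.

\section{Dynamics on inductive systems}\label{sec:dynamics}

From now on, $S\subset(0,\oo)$ is a set with $\inf S=0$. We add one condition to the list (1)--(4):
\begin{enumerate}
\item[(0)] $T\bl(t)$ is $jj$-convergent for $t\in S$, and the ranges of the operators $T_\oo(t)$, $t\in S$, span a dense subspace of $E_\oo$.
\end{enumerate}

\begin{thm}\label{thm:main}
Let $N$ be any directed set.
\begin{enumerate}[(a)]
\item Let $S$ be locally $N$-thick, and let $T\bl$ be a stable net on a soft inductive system over $N$. If $T\bl(t)$ is $jj$-convergent for all $t\in S$, then $T\bl$ converges for positive times. Moreover, the conditions (0), (1), (1$\,'$), (2), (3) and (4) are equivalent.
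\item Let $S$ not be locally $N$-thick. Then there are a commutative C*-algebra $X$ and $C_0$-semigroups $U$ and $T_n$, $n\in N$, of *-endomorphisms of $X$ such that $T_n(t)\to U(t)$ strongly for all $t\in S$, while (2), (3) and (4) fail for the constant system $X$.
\end{enumerate}
\end{thm}

Before giving the proof we record two consequences. The first is the case $S=(0,\oo)$.

\begin{cor}\label{cor:nets}
The conditions (1)--(4) are equivalent for all nets of contraction semigroups on all soft inductive systems over $N$ if and only if $\RR$ is $N$-thick.
\end{cor}

\begin{cor}\label{cor:seq}
Let $N$ have a cofinal sequence and no greatest element. The following are equivalent:
\begin{enumerate}[(i)]
\item Every stable net over $N$ that is $jj$-convergent at the times in $S$ is $jj$-convergent at all times.
\item No set $S\cap(0,\delta)$ lies in a proper Polishable subgroup of $\RR$.
\end{enumerate}
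If $S$ is an $F_\sigma$ set, (ii) means that every $S\cap(0,\delta)$ generates $\RR$ as a group.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:polish}, (ii) is local thickness, which implies (i). If (ii) fails, consider the net of Theorem~\ref{thm:main}(b). If it converged at all times, it would satisfy (0) for the locally thick set $(0,\oo)$, and hence (2). So (i) fails.
\end{proof}

The next lemma uses the connecting maps to provide the finite sets of Definition~\ref{def:approx}. It does not require $E_\oo$ to be separable.

\begin{lem}\label{lem:finite}
Suppose that $N$ is not $\sigma$-directed. Let $I\subset\RR$ be a closed interval, possibly unbounded, and let $f_n:I\to E_n$ be continuous. Let $B\subset I$ be such that $f\bl(t)\in\Conv$ for $t\in B$. Then there are finite sets $F_n\subset B$ such that for all $t\in B$ and $\eps>0$ some $s\in B$ lies in $F_n$ for all large $n$ and satisfies
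\[
|t-s|+\sn{f\bl(t)-f\bl(s)}<\eps.
\]
\end{lem}

\begin{proof}
Equip $\RR\oplus E_\oo$ with the sum norm. The maps $g_n(t)=(t,j_{\oo n}f_n(t))$ are continuous on $I$. By \eqref{eq:embed}, they converge pointwise on $B$ to $g(t)=(t,f_\oo(t))$. For $i\ge1$, let $D_i$ be a maximal subset of $B$ whose distinct points satisfy $\norm{g(s)-g(t)}\ge1/i$. Put
\[
F_{i,n}=\{s\in D_i:\ |s|\le k(n),\ \norm{g_n(s)-g(s)}\le1/(3i)\},\qquad F_n=\bigcup_{i\le k(n)}F_{i,n}.
\]
The images under $g_n$ of distinct points of $F_{i,n}$ have distance at least $1/(3i)$, and they lie in the compact set $g_n(I\cap[-k(n),k(n)])$. Hence $F_n$ is finite. Every $s\in D_i$ belongs to $F_n$ for all large $n$. By maximality, for every $t\in B$ there is an $s\in D_i$ with $\norm{g(t)-g(s)}<1/i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a): Let $T\bl(t)$ be $jj$-convergent for $t\in S$. The times of convergence form an additive semigroup, which is dense in $(0,\oo)$ because $\inf S=0$. We claim that
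\begin{equation}\label{eq:claim}
T\bl(\delta)\Conv\subset\Unif\qquad\text{for all }\delta>0.
\end{equation}
Fix $x\bl\in\Conv$ and write $f_n(t)=T_n(t)x_n$.

Suppose first that $N$ is $\sigma$-directed. Then countably many null nets of real numbers all vanish from a common index on. Let $Q$ be a countable dense set of times of convergence. Applying this remark twice to the definition of $\Conv$, we find $m$ and $n_0$ such that $f_n(t)=j_{nm}f_m(t)$ for $n\ge n_0$ and $t\in Q$. By continuity this holds for all $t\ge0$. Hence $\norm{f_n(t)-f_n(0)}\le\norm{f_m(t)-f_m(0)}$ for $n\ge n_0$. So $x\bl\in\Unif$, and \eqref{eq:claim} follows.

Now suppose that $N$ is not $\sigma$-directed, and define
\begin{equation}\label{eq:q}
q_n(u)=\sup\{\norm{f_n(a)-f_n(b)}:\ a,b\ge\delta,\ a-b=u\}.
\end{equation}
These functions are even and uniformly bounded. They are also subadditive. Indeed, if $a,b\ge\delta$ and $a-b=u+v$, then $(b+u)+(b+v)=a+b\ge2\delta$. So one of $b+u$ and $b+v$ is at least $\delta$ and can serve as an intermediate point.

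If $s,t\in[0,\delta]$, $a,b\ge\delta$ and $a-b=t-s$, then $f_n(a)-f_n(b)=T_n(b-s)(f_n(t)-f_n(s))$. Therefore
\begin{equation}\label{eq:control}
q_n(t-s)\le M\norm{f_n(t)-f_n(s)}\qquad(s,t\in[0,\delta]).
\end{equation}
Taking $s=0$ shows that $q_n$ is continuous. By \eqref{eq:control} and Lemma~\ref{lem:finite}, the net $(q_n)$ is finitely approximable on the thick set $S\cap(0,\delta)$. Lemma~\ref{lem:key} gives \eqref{eq:equi}, and hence \eqref{eq:claim}.

By Lemma~\ref{lem:positive}, $T\bl$ converges for positive times. If (0) holds, the spaces $T\bl(t)\Conv$, $t\in S$, span a dense subspace of $\Conv$. They lie in $\Unif$ by \eqref{eq:claim}, so (1$'$) holds. Clearly (1) implies (0). The remaining implications are Proposition~\ref{prop:basic}.

(b): There are $\delta>0$ and continuous length functions $p_n\le1$ which tend to zero on $S\cap(0,\delta)$ but not uniformly on $[0,\delta/2]$. Let $\Gamma$ be the group of finitely supported functions $\gamma:N\to\RR$, with unit vectors $e_n$, and put $|\gamma|=\sup_np_n(\gamma_n)$. Give $[0,\oo)\times\Gamma$ the pseudometric $|a-a'|+|\gamma-\gamma'|$. Let $X$ be the C*-algebra of bounded uniformly continuous functions on this space that vanish for $a\ge\delta$. Define
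\[
(T_n(t)F)(a,\gamma)=F(a+t,\gamma+te_n),\qquad(U(t)F)(a,\gamma)=F(a+t,\gamma).
\]
These are semigroups of *-endomorphisms. If $\omega_F$ is the modulus of continuity of $F$, then
\[
\norm{U(t)F-F}\le\omega_F(t),\qquad\norm{T_n(t)F-U(t)F}\le\omega_F(p_n(t)).
\]
So all of them are strongly continuous, and $T_n(t)\to U(t)$ strongly for $t\in S\cap(0,\delta)$. For $t\ge\delta$ we have $T_n(t)=U(t)=0$.

Suppose that one of (2)--(4) holds. By Proposition~\ref{prop:basic} and Lemma~\ref{lem:positive}, $T_n$ converges strongly to a $C_0$-semigroup, uniformly on $[0,\delta/2]$. The limit agrees with $U$ on the dense semigroup generated by $S$, so it equals $U$. But for $F(a,\gamma)=\max\{0,\delta-a\}\,|\gamma|$ and $t\le\delta$ we have
\[
(T_n(t)F-U(t)F)(0,0)=(\delta-t)\,p_n(t).
\]
Hence $p_n\to0$ uniformly on $[0,\delta/2]$, a contradiction.
\end{proof}

If the $T_n(t)$ are isometries, then $T\bl(\delta)x\bl\in\Unif$ implies $x\bl\in\Unif$, so the range condition in (0) is automatic. For reversible dynamics, small times are not needed either.

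\begin{cor}\label{cor:groups}
Let $T_n$ be strongly continuous groups of isometries. If $T\bl(t)$ and $T\bl(-t)$ are $jj$-convergent for all $t$ in an $N$-thick set $B$, then (1)--(4) hold for both time directions.
\end{cor}

\begin{proof}
Convergence holds on the dense group generated by $B$. By Lemma~\ref{lem:positive} and Proposition~\ref{prop:basic}, it suffices to show $\Conv\subset\Unif$. For $\sigma$-directed $N$ this was done above. Otherwise, apply Lemmas~\ref{lem:finite} and \ref{lem:key} to $f_n(t)=T_n(t)x_n$, $t\in\RR$, and to the length functions $q_n(u)=\norm{f_n(u)-x_n}$, which satisfy $q_n(t-s)=\norm{f_n(t)-f_n(s)}$.
\end{proof}

\section{Inductive systems of Hilbert spaces}\label{sec:hilbert}

Theorem~\ref{thm:main} is optimal for Banach spaces and for C*-algebras. In Hilbert spaces, fewer times may suffice. We write $\hat\mu(t)=\int e^{it\xi}\,d\mu(\xi)$.

\begin{defin}
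A set $B\subset\RR$ is an \textbf{$N$-L\'evy set} if every net $(\mu_n)_{n\in N}$ of probability measures on $\RR$ with $\hat\mu_n(t)\to1$ for all $t\in B$ converges weakly to the point mass at $0$.
\end{defin}

\begin{thm}\label{thm:hilbert}
If every $S\cap(0,\delta)$ is an $N$-L\'evy set, then the conclusions of Theorem~\ref{thm:main}(a) hold whenever all $E_n$ are Hilbert spaces. Otherwise there are contraction $C_0$-semigroups $U$ and $T_n$ on a fixed Hilbert space such that $T_n(t)\to U(t)$ strongly for $t\in S$, while (2)--(4) fail.
\end{thm}

\begin{proof}
For the first part, only \eqref{eq:claim} needs a new proof, and only when $N$ is not $\sigma$-directed. Let $B=S\cap(0,\delta)$, and let $f_n$ and $q_n$ be as in \eqref{eq:q}, with $f_n=0$ on the negative axis. Choose a Lipschitz function $0\le\chi\le1$ with support in $[\delta,4\delta]$ and $\chi=1$ on $[2\delta,3\delta]$. Put $\phi_n=\chi f_n\in L^2(\RR;E_n)$. By Plancherel's theorem, there are positive measures $\mu_n$ of uniformly bounded mass such that
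\[
d_n(u):=\norm{\phi_n(\cdot+u)-\phi_n}_{L^2}=\Big(\int|1-e^{iu\xi}|^2\,d\mu_n(\xi)\Big)^{1/2}.
\]
For $u\ge0$ we write
\[
\phi_n(a+u)-\phi_n(a)=(\chi(a+u)-\chi(a))f_n(a+u)+\chi(a)(f_n(a+u)-f_n(a)).
\]
The first term has $L^2$-norm at most $Cu$, with $C$ independent of $n$. We bound the second from above by $q_n$, and from below by applying $T_n(3\delta-a)$ for $a\in[2\delta,3\delta]$. This gives
\begin{equation}\label{eq:compare}
\frac{\sqrt\delta}M\norm{f_n(3\delta+u)-f_n(3\delta)}-Cu\ \le\ d_n(u)\ \le\ \sqrt{3\delta}\,q_n(u)+Cu.
\end{equation}
By the upper bound, \eqref{eq:control} and Lemma~\ref{lem:finite}, the net $(d_n)$ is finitely approximable on $B$, say with sets $F_n$. We claim that
\begin{equation}\label{eq:tight}
\lim_{r\to\oo}\limsup_n\mu_n(\{|\xi|>r\})=0.
\end{equation}
Since $d_n(u)^2\le u^2r^2\mu_n(\RR)+4\mu_n(\{|\xi|>r\})$, the lower bound in \eqref{eq:compare} then shows $T\bl(3\delta)x\bl\in\Unif$. As $\delta$ is arbitrary, this proves \eqref{eq:claim}.

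Suppose that the limit in \eqref{eq:tight} exceeds some $\eta>0$, and fix $n$. There are indices $l_1,l_2,\ldots\ge n$ and bounded Borel sets $Y_1,Y_2,\dots$, at mutual distance at least $1$, with $\mu_{l_i}(Y_i)\ge\eta$. Let $\nu_i\le\eta^{-1}\mu_{l_i}$ be the normalized restriction of $\mu_{l_i}$ to $Y_i$. Partition $\RR$ into finitely many Borel cells $P$ on which each function $\xi\mapsto e^{is\xi}$, $s\in F_n$, varies by at most $1/k(n)$. By compactness of the simplex, there are $i\ne i'$ with $\sum_P|\nu_i(P)-\nu_{i'}(P)|\le1/k(n)$. Hence there are random variables $\xi,\xi'$ with laws $\nu_i,\nu_{i'}$ which lie in the same cell with probability at least $1-1/k(n)$.

The law $\sigma_n$ of $\xi-\xi'$ gives no mass to $(-1,1)$. For $t\in\RR$ and $s\in F_n$,
\begin{align*}
|1-\hat\sigma_n(t)|&\le\mathbb E|e^{it\xi}-e^{is\xi}|+\mathbb E|e^{is\xi}-e^{is\xi'}|+\mathbb E|e^{is\xi'}-e^{it\xi'}|\\
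&\le2\eta^{-1/2}\sup_{l\ge n}d_l(t-s)+3/k(n).
\end{align*}
So $\hat\sigma_n\to1$ on $B$, which is impossible for a L\'evy set. This proves \eqref{eq:tight}.

For the second part, let a net $(\mu_n)$ witness that $S\cap(0,\delta)$ is not a L\'evy set. Let $\xi_n$ be the coordinates on the product probability space $\Omega=\prod_n(\RR,\mu_n)$, and let $L(t)$ be the left shift on $L^2(0,\delta)$, which vanishes for $t\ge\delta$. On $L^2(\Omega)\otimes L^2(0,\delta)$ put $T_n(t)=e^{it\xi_n}\otimes L(t)$ and $U(t)=1\otimes L(t)$. For $t\in S\cap(0,\delta)$ we have $e^{it\xi_n}\to1$ in probability. So $T_n(t)\to U(t)$ strongly for all $t\in S$. On the constant function $1$,
\[
\norm{(T_n(t)-U(t))1}^2=2(\delta-t)(1-\Re\hat\mu_n(t))\qquad(t\le\delta).
\]
As in the proof of Theorem~\ref{thm:main}(b), any of (2)--(4) would give $\Re\hat\mu_n\to1$ uniformly on $[0,\delta/2]$. Integrating over this interval shows that $\mu_n$ would converge to the point mass at $0$.
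\end{proof}

For sequences and $F_\sigma$ sets, the criterion becomes explicit through a classical argument from the theory of weak Dirichlet sets (compare \cite{HMP}).

\begin{prop}\label{prop:levy}
An $F_\sigma$ set $B$ is an $\NN$-L\'evy set if and only if it carries a probability measure $\nu$ with $\limsup_{\xi\to\oo}|\hat\nu(\xi)|<1$.
\end{prop}

\begin{proof}
Given such a $\nu$, we have $|\hat\nu(\xi)|<1$ for $\xi\ne0$, since equality would persist at all integer multiples of $\xi$. So $|\hat\nu|$ is bounded away from $1$ outside each neighbourhood of $0$. If $\hat\mu_n\to1$ on $B$, then $\int\hat\nu\,d\mu_n=\int\hat\mu_n\,d\nu\to1$, and $\mu_n$ converges to the point mass at $0$.

Suppose that no such measure exists, and let $B$ be the union of increasing compact sets $K_n$. For a probability measure $\nu$ on $K_n$, choose $\xi_l\to\oo$ with $\hat\nu(\xi_l)\to z$ and $|z|=1$. Then $e^{i\xi_lt}\to z$ in $L^2(\nu)$, and taking differences of the $\xi_l$ gives $\sup_{\xi\ge1}\Re\hat\nu(\xi)=1$. Thus no functional separates the convex hull of $\{\cos(\xi\,\cdot):\xi\ge1\}$ from the open convex set $\{f>1-1/n\}$ in $C(K_n,\RR)$. By the Hahn--Banach theorem, there is a probability measure $\mu_n$ on $[1,\oo)$ with $\Re\hat\mu_n>1-1/n$ on $K_n$. So $B$ is not a L\'evy set.
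\end{proof}

\section{Examples and Applications}\label{sec:examples}

\subsection{Uncountable directed sets}

Let $N$ be the set of finite subsets of $\RR$, put $F_n=n$, and choose $a_n$ as in \eqref{eq:dirichlet}. On the constant system $E_n=\CC$, the unitary groups $T_n(t)=e^{ia_nt}$ converge to $1$ at every time, whereas $R_n(\lambda)=(\lambda-ia_n)^{-1}\to0$. So (1) holds and (2)--(4) fail.

The same happens over the directed set of all finite-dimensional subspaces $V$ of an infinite-dimensional Banach space. Choose linearly independent vectors $(v_t)_{t\in\RR}$ and put $F_V=\{t:v_t\in V\}$. In contrast, the evolution theorem does hold over $\NN^\NN$, the directed set of separate cutoffs for countably many modes, although it has no cofinal sequence.

Over the finite subsets of a set of cardinality $\aleph_1$, the evolution theorem is independent of ZFC. Under the continuum hypothesis it fails by the example above. Under Martin's axiom and the negation of the continuum hypothesis, a union of $\aleph_1$ null sets is null \cite{MS}. The theorem then holds by Theorem~\ref{thm:directed}(b) and Corollary~\ref{cor:nets}.

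\subsection{Small sets of times}

Let $N=\NN$. For $l\ge1$ put
\[
b_l=2^{4^l},\qquad C_l=\Big\{\sum_{r\ge1}\eps_rb_l^{-r}:\ \eps_r\in\{0,1\}\Big\},\qquad S=\bigcup_{l\ge1}(2^{-l}+C_l).
\]
The sum of $b_l-1$ copies of $C_l$ is $[0,1]$. So each piece $2^{-l}+C_l$ generates $\RR$ as a group, and convergence on $S$ implies convergence at all times. The semigroup law alone gives much less. A sum of size at most $1$ with $m_l$ terms from the $l$th piece has $\sum m_l2^{-l}\le1$. Since $C_l$ has box dimension $4^{-l}$, the corresponding sumset has dimension at most $\sum m_l4^{-l}\le\frac12$. Hence the finite sums of elements of $S$ meet $[0,1]$ in a set of Hausdorff dimension at most $\frac12$.

The criteria for Banach and Hilbert spaces really differ. Rudin \cite{Rudin} constructed a rationally independent perfect compact subset of $\RR$ carrying a probability measure whose Fourier transform vanishes at infinity. This decay is inherited by restrictions and dilations of the measure. Let $K$ be a proper compact subset of positive measure, and let $S$ be the positive part of the rational span of $K$. This span is a proper $F_\sigma$ subgroup, so $S$ is not sufficient in Banach spaces. It is sufficient in Hilbert spaces by Proposition~\ref{prop:levy} and Theorem~\ref{thm:hilbert}.

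\subsection{Spin systems in the thermodynamic limit}

Consider a quantum spin system along an increasing sequence of finite volumes, with arbitrary Hamiltonians $H_n$. The times $t$ for which the automorphisms $\operatorname{Ad}e^{\pm itH_n}$ converge in norm on local observables form a group. Corollary~\ref{cor:groups} and Theorem~\ref{thm:polish} give a dichotomy. Either this group is $\RR$ and (1)--(4) hold, or it lies in a proper Polishable subgroup.

The group can be large in the second case. Take spins at the sites $0,\dots,n$, with raising operators $\sigma_k^+$ and spin-up projections $P_k$, and let $H_n=2\pi\sum_{k=1}^n2^{k^2}P_0P_k$. For $k\ge1$, the evolution of $\sigma_k^+$ does not depend on $n\ge k$, while
\[
e^{itH_n}\sigma_0^+e^{-itH_n}=\sigma_0^+\exp\Big(2\pi it\sum_{k=1}^n2^{k^2}P_k\Big).
\]
So the dynamics converges at $\pm t$ whenever $\sum_k\operatorname{dist}(2^{k^2}t,\mathbb Z)<\oo$. This holds if, for all large $k$, the $\lceil2\log_2k\rceil$ binary digits of $t$ after position $k^2$ vanish. These positions have density zero, so the times of convergence have Hausdorff dimension one in every interval. Yet at $t=\frac13$ consecutive terms of the displayed sequence have distance $\sqrt3$.

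\section{Comparison with the literature}\label{sec:literature}

The framework and the conditions (1)--(4) are those of \cite{LSW}. For sequences on a fixed space, their equivalence is the Trotter--Kato theorem \cite[Sec.~III.4]{EN}. A recent account for varying Hilbert spaces is \cite{Toelle}. Proposition~\ref{prop:basic} is the part of the evolution theorem that survives over all directed sets, and we claim no novelty for it. Its proof follows the method of Kisy\'nski \cite{Kis} and Kurtz \cite{Kurtz}, who treat a family of semigroups as one semigroup on a space of sequences or nets.

Limits that are strongly continuous only for $t>0$ have been studied by Bobrowski \cite{Bob94,Bob16} and Arendt \cite{Arendt}. For sequences on a fixed space, it is known that convergence at all times is locally uniform on $(0,\oo)$, see \cite{Bob16}. The use of measure or category to pass from pointwise to uniform convergence is classical. So is the net \eqref{eq:dirichlet}, which expresses that the Bohr topology of $\RR$ is weaker than the usual one. We are not aware of an earlier characterization of the admissible sets of times or of the admissible directed sets, even on a fixed Banach or Hilbert space.

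Bir\'o \cite{Biro} and Gabriyelyan \cite{Gab} showed that the group on which a sequence of characters tends to $1$ is Polishable. The first half of the proof of Theorem~\ref{thm:polish}(a) adapts this to length functions. The second half ends with the usual open mapping argument, and closures of balls of a Polishable subgroup are a standard tool, see \cite{FS}. The proof of Theorem~\ref{thm:directed}(c) is Choquet's capacitability argument. Related comparisons of directed sets appear in \cite{Fremlin}.

One question remains open here. Corollary~\ref{cor:nets} is an exact criterion, but we have not reduced it to a purely order-theoretic property of $N$. In particular, we do not know whether the evolution theorem can hold over a directed set for which dominated convergence fails for nets of continuous functions on $[0,1]$.

\appendix

\section{Convergence without a stability bound}\label{sec:unstable}

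For sequences, the uniform bound in Corollary~\ref{cor:seq} can also be removed, at the price of exactly one more condition on $S$.

\begin{prop}
The following are equivalent:
\begin{enumerate}[(i)]
\item On every soft inductive system over $\NN$, every sequence of $C_0$-semigroups that is $jj$-convergent at the times in $S$ is $jj$-convergent at all times.
\item $S$ is locally $\NN$-thick and lies in no proper $F_\sigma$ subsemigroup of $(0,\oo)$.
\end{enumerate}
\end{prop}

\begin{proof}
(ii)$\Rightarrow$(i): The function $\beta(t)=\sup_n\norm{T_n(t)}$ is lower semicontinuous and finite on $S$. The set where it is finite is an $F_\sigma$ semigroup, on which $\beta$ is submultiplicative. So $\beta$ is finite everywhere. Fix $\delta>0$. By Baire's theorem, $\beta$ is bounded on some interval in $(0,\delta)$. Submultiplicativity then bounds it on compact subsets of $[\delta,\oo)$, and gives $\beta(t)\le Me^{\omega t}$ for $t\ge\delta$. After rescaling we may take $\omega=0$.

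Define $q_n$ as in \eqref{eq:q}, but with $a,b\ge2\delta$. These functions are uniformly bounded and satisfy \eqref{eq:control}. By Lemmas~\ref{lem:finite} and \ref{lem:key}, the map $t\mapsto T\bl(t)x\bl$ is seminorm continuous on $[2\delta,\oo)$ for $x\bl\in\Conv$. Its values lie in $\Conv$ for a dense set of times, hence for all $t\ge2\delta$.

(i)$\Rightarrow$(ii): Local thickness follows from Corollary~\ref{cor:seq}. Suppose that $S$ lies in a semigroup $\Sigma=\bigcup_{i\ge1}K_i$, with $K_i$ compact, which misses some $u>0$. Define
\[
w_n(t)=\inf\{i_1+\dots+i_m+n|v|:\ t=s_1+\dots+s_m+v,\ m\ge0,\ s_l\in K_{i_l}\}.
\]
Then $w_n$ is subadditive and $n$-Lipschitz, with $w_n(0)=0$ and $w_n\le i$ on $K_i$. The sums with $i_1+\dots+i_m$ below a given bound form a compact subset of $\Sigma\cup\{0\}$, so $w_n(u)\to\oo$. The right shifts on $X_n=L^1(\RR_+,e^{w_n(a)}da)$ form a $C_0$-semigroup with norms $e^{w_n(t)}$. On the $c_0$-sum of these spaces, let $T_n$ shift the $n$th summand and fix the others. Then $T_n(t)\to1$ strongly for $t\in\Sigma$, while $\norm{T_n(u)}\to\oo$.
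\end{proof}

\begin{thebibliography}{HMP91}

\bibitem[Are01]{Arendt} W.~Arendt, Approximation of degenerate semigroups, \emph{Taiwanese J. Math.} 5 (2001), 279--295.

\bibitem[B\'ir07]{Biro} A.~Bir\'o, Characterizations of groups generated by Kronecker sets, \emph{J. Th\'eor. Nombres Bordeaux} 19 (2007).

\bibitem[Bob94]{Bob94} A.~Bobrowski, Degenerate convergence of semigroups, \emph{Semigroup Forum} 49 (1994).

\bibitem[Bob16]{Bob16} A.~Bobrowski, \emph{Convergence of One-Parameter Operator Semigroups}, Cambridge University Press, 2016.

\bibitem[EN00]{EN} K.-J.~Engel and R.~Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations}, Springer, 2000.

\bibitem[FS06]{FS} I.~Farah and S.~Solecki, Borel subgroups of Polish groups, \emph{Adv. Math.} 199 (2006).

\bibitem[Fre91]{Fremlin} D.~H.~Fremlin, The partially ordered sets of measure theory and Tukey's ordering, \emph{Note Mat.} 11 (1991).

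\bibitem[Gab10]{Gab} S.~S.~Gabriyelyan, On $T$-sequences and characterized subgroups, \emph{Topology Appl.} 157 (2010), arXiv:0902.0723.

\bibitem[HMP91]{HMP} B.~Host, J.-F.~M\'ela and F.~Parreau, Non singular transformations and spectral analysis of measures, \emph{Bull. Soc. Math. France} 119 (1991).

\bibitem[Kis67]{Kis} J.~Kisy\'nski, A proof of the Trotter--Kato theorem on approximation of semi-groups, \emph{Colloq. Math.} 18 (1967).

\bibitem[Kur70]{Kurtz} T.~G.~Kurtz, A general theorem on the convergence of operator semigroups, \emph{Trans. Amer. Math. Soc.} 148 (1970).

\bibitem[LSW23]{LSW} L.~van Luijk, A.~Stottmeister and R.~F.~Werner, Convergence of dynamics on inductive systems of Banach spaces, arXiv:2306.16063.

\bibitem[MS70]{MS} D.~A.~Martin and R.~M.~Solovay, Internal Cohen extensions, \emph{Ann. Math. Logic} 2 (1970).

\bibitem[Rud60]{Rudin} W.~Rudin, Fourier--Stieltjes transforms of measures on independent sets, \emph{Bull. Amer. Math. Soc.} 66 (1960).

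\bibitem[T\"ol26]{Toelle} J.~M.~T\"olle, Convergence of non-symmetric forms with changing reference measures, arXiv:2611.00975.

\end{thebibliography}

\end{document}
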